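\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{\mathbf k}

\title[Generators for triple canonical covers]{Generators for triple canonical covers of varieties of minimal degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallego and Purnaprajna found the degrees of the minimal generators of the canonical ring of a pluriregular variety whose canonical morphism is a triple cover of a variety of minimal degree. In Section 2 we give a short proof of their theorem, the same for odd and even dimension. The Riemann--Roch formula provides a monomial basis for the ring of a curve section, and the generators are read off from this basis. In Section 3 we deduce their results on pluricanonical morphisms and give an example.
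\end{abstract}

\maketitle

\section{Introduction}

This article is about the canonical ring of a variety of general type $X$ that is pluriregular, meaning that $H^i(\OO_X)=0$ for $0<i<\dim X$, and whose canonical morphism is a triple cover of a variety of minimal degree. Covers of varieties of minimal degree are the exceptional case in the bounds of Ciliberto \cite{Ci} and Green \cite{G} for the degrees of the generators of a canonical ring. Gallego and Purnaprajna determined their generators for surfaces in \cite{GP1}, and for triple covers of any dimension in \cite{GP2}. Our aim is a simpler proof of the main result of \cite{GP2}:

\begin{mainthm}[Gallego--Purnaprajna]
Let $X$ be a smooth pluriregular variety of general type of dimension $m\ge 2$ with $K_X$ base-point-free. Suppose that its canonical morphism $\pi$ is generically finite of degree $3$ onto a variety $Y\subset\PP^{r+m-1}$ of minimal degree $r$. Then a minimal system of homogeneous generators of the canonical ring of $X$ consists of a basis of $H^0(K_X)$ together with
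\begin{itemize}
\item[1)] $\frac r2$ elements of degree $\frac{m+1}2$, if $m$ is odd (and then $r$ is even);
\item[2)] $r$ elements of degree $\frac{m+2}2$ and $r-1$ elements of degree $m+1$, if $m$ is even.
\end{itemize}
\end{mainthm}

The theorem is applied in \cite{GP2} to the projective normality of pluricanonical images. Section 3, which plays no part in the proof of Theorem 1, recovers this application and shows that \cite[Question 2.14]{GP2} has a negative answer in general.

We now compare the two proofs. The one in \cite{GP2} passes to a curve section $C$, which is a triple cover of $\PP^1$, and splits the direct image of $\OO_C$ by relative duality. It then decomposes the multiplication maps of sections on $C$ into blocks, computes their images separately for $m$ odd and $m$ even, and lifts them to $X$ by a double induction. We work instead with the whole ring of the trigonal pencil of $C$. Riemann--Roch produces one section $z$ that does not come from $\PP^1$, and shows that $1,z,z^2$ is a basis of this ring over $\kk[s,t]$. What remains is to multiply monomials. Neither vector bundles nor the structure theory of triple covers are needed, and the parity of $m$ enters only through the value of $\lfloor m/2\rfloor$.

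Two ideas are taken from \cite{GP1} and \cite{GP2}: cutting down to a curve, and using that an extension of degree $3$ has no intermediate field. Lifting generators all at once is the hyperplane section principle of Reid \cite{R1}. Viewing a canonical ring as a Veronese subring of a simpler ring is also a known device. It is used in \cite{BCP} for surfaces that are triple canonical covers of the quadric cone. The curves of Proposition \ref{basis} are classical, being the trigonal curves of extremal Maroni invariant (see \cite[2.10]{R2}). Our contribution is the direct derivation of the basis and the resulting proof of Theorem 1.

\medskip
\noindent\textbf{Convention.} Varieties are irreducible and projective over an algebraically closed field $\kk$ of characteristic $0$. Besides Bertini's theorem, adjunction, Serre duality and Riemann--Roch for curves, the proof uses two standard facts. The first is Kawamata--Viehweg vanishing: if $M$ is a nef and big line bundle on a smooth variety $X$, then $H^i(M^{-1})=0$ for $i<\dim X$ (see \cite[Section 4.3]{L}). The second is that a general curve section of a variety of minimal degree $r$ is a rational normal curve of degree $r$ (see \cite{EH}).

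\section{The canonical ring of a triple canonical cover}

In this section we prove Theorem 1. We first reduce it to a statement on a curve, then find a basis for the ring of the curve, and finally count generators.

\begin{notation}
For a line bundle $M$ on a variety $Z$ we put $R(Z,M)=\bigoplus_{n\ge0}H^0(M^{\otimes n})$, and we write $R=R(X,K_X)$. The product of two subspaces of a ring is the span of the products of their elements. If $A$ is a graded algebra with $A_0=\kk$, a minimal system of homogeneous generators of $A$ has $\dim (A_+/A_+^2)_n$ elements of degree $n$.

Let $P=\kk[s,t]$ be the homogeneous coordinate ring of $\PP^1$, with $P_n=0$ for $n<0$. Given a curve $C$ and a finite morphism $\varphi\colon C\to\PP^1$, we put $L=\varphi^*\OO_{\PP^1}(1)$ and regard $P$ as a subring of $R(C,L)$.
\end{notation}

\begin{lemma}\label{cut}
Let $X$ be as in Theorem 1. There are a smooth curve $C$ and a morphism $\varphi\colon C\to\PP^1$ of degree $3$ such that $K_C=L^{\otimes mr}$ and
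\[
R(C,L^{\otimes r})\cong R/(x_2,\dots,x_m)\quad\text{for some } x_2,\dots,x_m\in R_1 .
\]
In particular, these two rings $R$ and $R(C,L^{\otimes r})$ have the same number of minimal generators in each degree $n\ge2$.
\end{lemma}

\begin{proof}
Choose $x_2,\dots,x_m\in R_1$ general. Let $X_m=X$ and let $X_{j-1}\subset X_j$ be the divisor of $x_j$. By Bertini's theorem each $X_j$ is smooth and irreducible of dimension $j$. Write $\OO(1)$ for $K_X$ and its restrictions. We claim that
\begin{equation}\label{van}
H^i(\OO_{X_j}(n))=0\qquad\text{for } 0<i<j \text{ and all } n\in\mathbf Z .
\end{equation}
For $j=m$ this is pluriregularity if $n=0$ and Kawamata--Viehweg vanishing if $n<0$. The case $n>0$ is Serre dual to these. The claim passes from $X_j$ to $X_{j-1}$ by the sequence
\[
0\longrightarrow\OO_{X_j}(n-1)\xrightarrow{\ x_j\ }\OO_{X_j}(n)\longrightarrow\OO_{X_{j-1}}(n)\longrightarrow0 .
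\]
By \eqref{van}, this sequence is exact on global sections for $j\ge2$. Hence, for $C=X_1$, we have $R(C,\OO(1))=R/(x_2,\dots,x_m)$. In degrees $n\ge2$ the ideal $(x_2,\dots,x_m)$ lies in $R_+^2$, so the numbers of minimal generators in those degrees are unchanged.

The curve $\pi(C)$ is a general curve section of $Y$, hence a rational normal curve of degree $r$. So $\pi$ restricts to a morphism $\varphi\colon C\to\PP^1$ with $\OO_C(1)=L^{\otimes r}$. Since $\deg\OO_C(1)=(K_X^m)=3r$, the degree of $\varphi$ is $3$. By adjunction, $K_C=\OO_C(m)=L^{\otimes mr}$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{basis}
Let $C$ be a smooth curve and let $\varphi\colon C\to\PP^1$ have degree $3$. Suppose that $K_C=L^{\otimes N}$ with $N>0$. Then $N$ is even and, for $a=\frac N2+1$, there is a section $z\in H^0(L^{\otimes a})$ such that $1,z,z^2$ is a basis of $R(C,L)$ over $P$. That is,
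\[
H^0(L^{\otimes n})=P_n\oplus P_{n-a}\,z\oplus P_{n-2a}\,z^2\qquad\text{for all } n\ge0 .
\]
\end{proposition}

\begin{proof}
Since $3N=\deg K_C$ is even, so is $N$. The Riemann--Roch formula reads
\begin{equation}\label{RR}
h^0(L^{\otimes n})=h^0(L^{\otimes (2a-2-n)})+3(n-a+1).
\end{equation}
For $n=a$ it gives $h^0(L^{\otimes a})\ge\dim P_{a-2}+3=a+2>\dim P_a$. Choose $z\in H^0(L^{\otimes a})$ outside $P_a$.

The function $z/s^a$ does not belong to $\kk(\PP^1)$. Otherwise $gz=h$ for coprime forms $g,h\in P$. As $\varphi$ is onto, a zero of $g$ would be a zero of $h$, so $g$ would be constant and $z\in P_a$. Since $[\kk(C):\kk(\PP^1)]=3$ is prime, $z/s^a$ has degree $3$ over $\kk(\PP^1)$. Therefore $1,z,z^2$ are linearly independent over $P$.

For $n\ge2a$, the subspace $P_n\oplus P_{n-a}z\oplus P_{n-2a}z^2$ has dimension $3(n-a+1)$, so by \eqref{RR} it is all of $H^0(L^{\otimes n})$. Now let $f\in H^0(L^{\otimes n})$ with $n\ge0$ arbitrary. By the case just proved,
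\[
s^{2a}f=p_0+p_1z+p_2z^2,\qquad t^{2a}f=q_0+q_1z+q_2z^2
\]
for some $p_i,q_i\in P$. By independence, $t^{2a}p_i=s^{2a}q_i$. So $s^{2a}$ divides each $p_i$, and $f\in P+Pz+Pz^2$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma \ref{cut}, it is enough to count the minimal generators of degree at least $2$ of $B=R(C,L^{\otimes r})$. By Proposition \ref{basis}, $mr$ is even and
\begin{equation}\label{B}
B_n=P_{nr}\oplus P_{nr-a}\,z\oplus P_{nr-2a}\,z^2,\qquad a=\tfrac{mr}2+1 .
\end{equation}
Let $d=\lfloor\frac m2\rfloor+1$, so that $2\le d\le m$. The second summand is nonzero exactly when $n\ge d$, and the third is zero when $n\le m$. In particular $B_1=P_r$. Let $V$ be the second summand in degree $d$ and let $W$ be the third summand in degree $m+1$:
\[
V=P_{dr-a}\,z,\qquad W=P_{r-2}\,z^2 .
\]
Then $\dim W=r-1$, and $\dim V=(d-\frac m2)r$, which is $\frac r2$ for $m$ odd and $r$ for $m$ even.

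\emph{Generation.} Since $P_iP_j=P_{i+j}$ for $i,j\ge0$, we have
\begin{equation}\label{gen}
\begin{aligned}
P_{nr}&=B_1^{\,n} &&\text{for } n\ge0,\\
P_{nr-a}\,z&=B_1^{\,n-d}\,V &&\text{for } n\ge d,\\
P_{nr-2a}\,z^2&=B_1^{\,n-2d}\,V^2 &&\text{for } n\ge 2d .
\end{aligned}
\end{equation}
If $m$ is odd, then $2d=m+1$, and this accounts for every nonzero summand in \eqref{B}. If $m$ is even, then $2d=m+2$, and only $W$ is left out. So $B$ is generated by $B_1$ and $V$ if $m$ is odd, and by $B_1$, $V$ and $W$ if $m$ is even.

\emph{Minimality.} Elements of degree less than $d$ lie in $P$, and so do their products. Hence $V\cap B_+^2=0$. Let $m$ be even and let $i+j=m+1$ with $1\le i\le j$. Then $i<d$ and $j\le m$, so $B_iB_j\subset P\cdot(P\oplus Pz)=P\oplus Pz$. Hence $W\cap B_+^2=0$.
\end{proof}

\begin{remark}
The algebra structure of the cover is contained in the expression of $z^3$ in the basis $1,z,z^2$. The proof never forms $z^3$, which is why it needs no information on that structure.
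\end{remark}

\section{On the pluricanonical morphisms}

In this section we use \eqref{gen} to recover \cite[Theorems 2.9 and 2.13]{GP2}, and we end with an example. We keep the notation of Section 2.

\begin{corollary}\label{normal}
Let $X$ be as in Theorem 1. Put $c=m+1$ if $m$ is even and $r>1$, and $c=d$ otherwise.
\begin{itemize}
\item[1)] If $1\le n<d$, the morphism induced by $|K_X^{\otimes n}|$ factors through $\pi$, so it is not an embedding.
\item[2)] If $n,n'\ge c$, then $R_nR_{n'}=R_{n+n'}$. In particular, if $K_X$ is ample and $n\ge c$, then $K_X^{\otimes n}$ embeds $X$ as a projectively normal variety.
\end{itemize}
\end{corollary}

\begin{proof}
Let $S\subset R$ be the subalgebra generated by $R_1$. By Theorem 1, $R_n=S_n$ for $n<d$, which proves 1).

By \eqref{gen}, $B$ is generated as a $\kk[B_1]$-module by $1$, $V$, $V^2$ and, if $c=m+1$, by $W$. Since $B=R/(x_2,\dots,x_m)$ with $x_j\in S_1$, the graded Nakayama lemma shows that $1$, $R_d$, $R_d^2$ and $R_c$ generate $R$ as an $S$-module. Thus, for $e=n+n'$,
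\[
R_e=S_e+S_{e-d}R_d+S_{e-2d}R_d^2+S_{e-c}R_c .
\]
Since $n,n'\ge c\ge d$ and $S_iS_j=S_{i+j}$ for $i,j\ge0$, each term lies in $R_nR_{n'}$. Finally, an ample line bundle whose ring of sections is generated in degree $1$ is very ample and gives a projectively normal embedding.
\end{proof}

For $m$ even and $r>1$, \cite[Question 2.14]{GP2} asks whether $K_X^{\otimes n}$ gives a projectively normal embedding in the remaining range $d\le n\le m$. This can fail already for the surfaces with $p_g=5$ and $K^2=9$ studied by Pompilj and Konno (see \cite{MP}).

\begin{example}
Let $X\subset\PP(1,1,3,4)$ be the surface $s^{12}+t^{12}+y^4+z^3=0$. It is quasismooth and misses the two singular points of the ambient space. So $X$ is smooth and regular, $K_X=\OO_X(3)$ is ample, and $R_n$ is spanned by the monomials of weight $3n$ (see \cite{D}). The canonical morphism $(s^3:s^2t:st^2:t^3:y)$ is a triple cover of the cone over a twisted cubic, so $m=2$ and $r=3$. The generators in Theorem 1 are $s^2z,\,stz,\,t^2z$ in degree $2$ and $sz^2,\,tz^2$ in degree $3$.

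At the point of $X$ where $s=t=0$, every monomial of weight $6$ other than $y^2$ vanishes to order at least $2$. Hence the bicanonical morphism has zero differential there, and $K_X^{\otimes2}$ is not very ample.
\end{example}

\end{document}
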